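\documentclass[reqno]{amsart}
\usepackage{amssymb}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\prob{\mathbb{P}}
\def\esp{\mathbb{E}}
\def\hau{\mathcal{H}}
\def\leb{\mathcal{L}}
\def\dd{\mathrm{d}}
\def\Id{\mathrm{Id}}
\def\grint{\mathrm{G}}
\def\eps{\varepsilon}
\def\jauge{\mathfrak{D}}
\def\modc{\mathfrak{W}}
\def\reg{\mathcal{W}}
\def\tail{\overline{\sigma}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prp}{Proposition}
\newtheorem{lem}[prp]{Lemma}
\theoremstyle{remark}
\newtheorem*{rems}{Remarks}

\title{A zero--infinity law for the singularity sets of L\'evy processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 60G51; Secondary 60G17, 28A78, 28A80}

\begin{document}

\begin{abstract}
For an arbitrary L\'evy process, we determine the Hausdorff measure of every level set of the H\"older exponent, for every gauge function, outside a single null event. This settles the cases left open by a theorem of A.~Durand. We then replace exponents by exact moduli of continuity: an integral test gives all the Hausdorff measures of the set of times $t$ at which $\limsup_{u\to0}\|X_{t+u}-X_t\|/w(|u|)$ equals a prescribed constant larger than its typical value. We also obtain a necessary and sufficient condition for the set of times at which $w$ is not a modulus of continuity to have infinite measure.
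\end{abstract}

\maketitle

\section{Introduction}

Let $X=(X_t)_{t\geq0}$ be a L\'evy process in the Euclidean space $\R^d$ and let $S$ be the set of its jump times. A function $w$ is a {\em modulus of continuity} of $X$ at $t$ if $X_{t+u}-P(u)=O(w(|u|))$ as $u\to0$, for some $\R^d$-valued polynomial $P$. The {\em H\"older exponent} $h_X(t)$ is the supremum of the $h\geq0$ for which $r\mapsto r^h$ has this property. It gives rise to the singularity sets
\[
E_h=\{t>0 \:|\: h_X(t)=h\}\qquad\text{and}\qquad
\tilde E_h=\{t\in(0,\infty)\setminus S \:|\: h_X(t)\leq h\}.
\]
Their Hausdorff dimension was found by S.~Jaffard~\cite{Jaf}, and A.~Durand~\cite{Dur} studied their Hausdorff measures for general gauge functions. Both authors imposed a summability condition on the L\'evy measure, which P.~Balan\c{c}a~\cite{Bal} later removed. The Poisson limsup sets from which $\tilde E_h$ is built are further described in~\cite{Dur2}.

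These works give a complete picture of $\tilde E_h$, but not of $E_h$. In~\cite{Dur}, lower bounds for $E_h$ come from discarding from $\tilde E_h$ the times with a smaller exponent. This requires a gauge function for which the discarded set is negligible while $\tilde E_h$ is not, and such a function may not exist. For the gamma process, there is none for any $h\in(0,\infty)$. We prove that $E_h$ and $\tilde E_h$ nevertheless obey the same zero--infinity law, for every L\'evy process, and simultaneously for all exponents and all gauge functions.

Our method applies to much finer sets, namely the level sets of
\[
\ell_w(t)=\limsup_{u\to0}\frac{\|X_{t+u}-X_t\|}{w(|u|)}.
\]
We compute all their Hausdorff measures at every level above the typical one. The function $w$ may be as small as the modulus of continuity at a fixed time, so that the singularities need not be caused by individual jumps. For Brownian motion, these level sets consist of the fast times of S.~Orey and S.J.~Taylor~\cite{OT}, whose Hausdorff measures were also studied by N.~K\^ono~\cite{Kon}. As a by-product, we turn the sufficient condition of~\cite[Theorem~6]{Dur} on moduli of continuity into a necessary and sufficient one.

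The level sets of $\ell_w$ are analogous to the sets of exact approximation order in number theory. Hausdorff measures of the latter were obtained by B.~Tan, C.~Tian, B.~Wang and J.~Wu~\cite{TTWW} for well-separated systems of points, and J.~Barral and S.~Seuret~\cite{BS} computed the dimension of the sets with a prescribed approximation exponent with respect to Poisson points. Our argument needs no separation. It combines a relative form of the mass transference principle of V.~Beresnevich and S.~Velani~\cite{BV} with an intermediate value argument performed after a stopping time.

\section{Statement of the results}

Let $q$ be the quadratic form of the Gaussian part of $X$, let $\pi$ be its L\'evy measure, let $\sigma$ be the image of $\pi$ under $x\mapsto\|x\|$ and put $\tail(y)=\sigma((y,\infty))$. For $y>0$, we write $X^y$ for the process $X$ deprived of its jumps of norm larger than $y$. The variance of $\xi\cdot X^y_r$ is $r\,q_y(\xi)$, where
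\[
q_y(\xi)=q(\xi)+\int_{\|x\|\leq y}(\xi\cdot x)^2\,\pi(\dd x).
\]
The Blumenthal--Getoor index is $\beta=\inf\{p\geq0 \:|\: \int_{0^+}y^p\sigma(\dd y)<\infty\}$, where $\int_{0^+}$ is an integral over a small interval $(0,\eps]$. We set $\beta'=\beta$ if $q=0$ and $\beta'=2$ otherwise.

Let $\jauge$ be the set of gauge functions, i.e.\ nondecreasing functions $g$ with $g(0^+)=g(0)=0$, and let $\hau^g$ be the associated Hausdorff measures on $\R$. Lebesgue measure is denoted by $\leb$, and $\Id^h$ is the function $r\mapsto r^h$. Let $\jauge_1$ consist of the $g\in\jauge$ such that $g(r)/r$ is positive and nonincreasing near zero, and $\jauge_\infty$ of the $g\in\jauge$ such that $g(r)/r\to\infty$ as $r\to0$. For $g\in\jauge$, the function $g_1(r)=r\inf_{0<\rho\leq r}g(\rho)/\rho$ lies in $\jauge_1\cup\{0\}$, and $\hau^g$ and $\hau^{g_1}$ are within a constant factor of each other. If $g\notin\jauge_\infty$, then $\hau^g$ is a finite multiple of $\leb$. See~\cite[Section~2.1]{Dur} for these facts.

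\subsection{Size properties of the singularity sets}

Almost surely, $E_{1/\beta'}$ has full Lebesgue measure and $E_h$ is empty for all $h>1/\beta'$, see~\cite{Jaf,Bal}. Only the exponents $h<1/\beta'$ are thus at stake. For $g\in\jauge$, put
\[
h_g=\inf\Bigl\{h>0 \:\Big|\: \int_{0^+}g_1(y^{1/h})\,\sigma(\dd y)=\infty\Bigr\}\in[0,\infty].
\]
The result that we improve is~\cite[Theorem~2]{Dur}.

\begin{thm}[A.~Durand]\label{thmold}
Suppose that $\sum_j2^{-j}\sqrt{c_j\log(1+c_j)}<\infty$, where $c_j=\sigma((2^{-j-1},2^{-j}])$, and fix $g\in\jauge$. The following holds almost surely for all $h\in[0,1/\beta')$ and all nonempty open $V\subseteq(0,\infty)$. If $h<h_g$, both $E_h\cap V$ and $\tilde E_h\cap V$ are $\hau^g$-null. If $h\geq h_g$, then $\hau^g(\tilde E_h\cap V)=\infty$. If $h=h_g$, then $\hau^g(E_h\cap V)=\infty$.
\end{thm}

This leaves out $E_h$ for $h>h_g$, and the null event depends on $g$. Both defects are remedied in~\cite[Theorems~3 and~7]{Dur} for particular families of gauge functions, for instance when $\beta>0$ and $\log g_1(r)/\log r$ converges. We remove them in general.

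\begin{thm}\label{thmhold}
Let $X$ be any L\'evy process. Almost surely, for all $g\in\jauge$, all $h\in[0,1/\beta')$ and all nonempty open $V\subseteq(0,\infty)$,
\[
\hau^g(E_h\cap V)=\hau^g(\tilde E_h\cap V)=
\begin{cases}0&\text{if }h<h_g,\\ \infty&\text{if }h\geq h_g.\end{cases}
\]
\end{thm}

For the gamma process, for example, all the sets $E_h$ with $0\leq h<\infty$ have infinite $\hau^g$-measure if $\int_{0^+}g_1(r)\,\dd r/r=\infty$, and all are null otherwise.

\subsection{Large intersection properties}

For $g\in\jauge_1$, let $\grint^g(V)$ be the class of sets with large intersection defined in~\cite[Section~2.2]{Dur}. We use only the following properties, see~\cite[Theorems~4 and~8]{Dur}.
\begin{itemize}
\item[(G1)] The class is closed under countable intersections and contains the $G_\delta$-sets with full Lebesgue measure in $V$.
\item[(G2)] Its members have infinite $\hau^{\overline g}$-measure whenever $\overline g\in\jauge_1$ and $\overline g/g$ tends monotonically to infinity at zero.
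\item[(G3)] Let $(x_i,r_i)$ be centers and bounded radii such that, for each $n$, only finitely many $i$ satisfy $|x_i|<n$ and $r_i>1/n$. If $\limsup_i(x_i-g(r_i),x_i+g(r_i))$ has full Lebesgue measure in $V$, then $\limsup_i(x_i-r_i,x_i+r_i)\in\grint^g(V)$.
\end{itemize}

\begin{thm}\label{thmlip}
Almost surely, for all $g\in\jauge_1$, all $h\in[0,1/\beta')$ and all nonempty open $V\subseteq(0,\infty)$, we have $\tilde E_h\in\grint^g(V)$ if and only if $h\geq h_g$.
\end{thm}

The assertions on $\tilde E_h$ in Theorems~\ref{thmhold} and~\ref{thmlip} are included for completeness, as they can essentially be derived from~\cite{Bal,Dur2}. The new assertion is the one on $E_h$.

\subsection{Exact moduli of continuity}

Let $\reg$ be the set of continuous nondecreasing functions $w:[0,\infty)\to[0,\infty)$ that vanish exactly at zero and satisfy
\[
\lim_{\delta\downarrow0}\ \limsup_{r\downarrow0}\frac{w((1+\delta)r)}{w(r)}=1.
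\]
This condition holds if $w$ is concave, or regularly varying with any index, zero included. By Blumenthal's zero--one law, $\limsup_{r\downarrow0}\|X_r\|/w(r)$ is almost surely a constant $\lambda_w\in[0,\infty]$. Its evaluation is the classical problem of upper functions, see~\cite{Khi,BDM}. By time reversal and Fubini's theorem, almost surely $\ell_w=\lambda_w$ Lebesgue almost everywhere. For $\mu>0$ and $g\in\jauge_\infty$, let
\[
p_\mu(r)=\prob(\|X_r\|>\mu w(r)),\qquad M_\mu(r)=\sup_{r\leq\rho\leq1}\frac{p_\mu(\rho)}{\rho}
\]
and, with the convention $\sup\emptyset=0$,
\[
\lambda_{w,g}=\sup\Bigl\{\mu>0 \:\Big|\: \int_{0^+}M_\mu(r)\,\dd g_1(r)=\infty\Bigr\}.
\]

\begin{thm}\label{thmexact}
Let $X$ be any L\'evy process and let $w\in\reg$. Almost surely, for all $g\in\jauge_\infty$, all $\lambda\in(\lambda_w,\infty]$ and all nonempty open $V\subseteq(0,\infty)$,
\[
\hau^g(\{\ell_w=\lambda\}\cap V)=\hau^g(\{\ell_w\geq\lambda\}\cap V)=
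\begin{cases}0&\text{if }\lambda>\lambda_{w,g},\\ \infty&\text{if }\lambda\leq\lambda_{w,g}.\end{cases}
\]
\end{thm}

The test can be read off the characteristics of $X$ when $w$ also belongs to the class $\modc$ of~\cite{Dur}. This class consists of the continuous functions that vanish at zero, increase near zero and satisfy $1<\liminf_{r\to0} w(2r)/w(r)\leq\limsup_{r\to0} w(2r)/w(r)<\infty$. With the convention $1/0=\infty$, put
\[
m(r)=\esp\bigl[X^{w(r)}_r\bigr]\qquad\text{and}\qquad
\Gamma_\mu(r)=\inf_{\|\xi\|=1}\frac{(\mu w(r)-\xi\cdot m(r))^2}{2r\,q_{w(r)}(\xi)}.
\]

\begin{thm}\label{thmtest}
Let $w\in\reg\cap\modc$, $g\in\jauge_\infty$ and $\lambda\in(\lambda_w,\infty]$. Then $\lambda\leq\lambda_{w,g}$ if and only if at least one of the following conditions holds:
\begin{gather}
\int_{0^+}g_1(w^{-1}(y))\,\sigma(\dd y)=\infty,\label{condjump}\\
\forall\mu\in(\lambda_w,\lambda)\qquad\int_{0^+}\frac{g_1(r)}{r^2}\,e^{-\Gamma_\mu(r)}\,\dd r=\infty.\label{condgauss}
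\end{gather}
\end{thm}

Finally, let $F_w$ be the set of $t\in(0,\infty)\setminus S$ at which $w\in\modc$ is not a modulus of continuity. By~\cite[Theorem~6]{Dur}, condition~\eqref{condjump} is sufficient for $F_w$ to have maximal $\hau^g$-measure. The function $r\mapsto\int_1^2w(ru)\,\dd u$ is comparable to $w$ and lies in $\reg\cap\modc$, so the next statement covers the whole of $\modc$.

\begin{thm}\label{thmF}
Let $w\in\reg\cap\modc$. Either $F_w$ almost surely has full Lebesgue measure, or it is almost surely Lebesgue null. In the second case, almost surely, for all $g\in\jauge_\infty$ and all nonempty open $V\subseteq(0,\infty)$, we have $\hau^g(F_w\cap V)=\infty$ if~\eqref{condjump} holds or if
\begin{equation}\label{condF}
\forall A>0\qquad\int_{0^+}\frac{g_1(r)}{r^2}\exp\Bigl(-\frac{A\,w(r)^2}{r\tr q_{w(r)}}\Bigr)\dd r=\infty,
\end{equation}
and $\hau^g(F_w\cap V)=0$ otherwise.
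\end{thm}

\begin{rems}
Let $X$ be isotropic and stable with index $\alpha<2$, and let $w\in\reg$ satisfy $\lambda_w=0$. Then $M_\mu$ is comparable to $w^{-\alpha}$. For all $\lambda\in(0,\infty]$, the $\hau^g$-measure of $\{\ell_w=\lambda\}$ is therefore zero or infinite according as $\int_{0^+}w^{-\alpha}\,\dd g_1$ converges or diverges.

For linear Brownian motion and $w(r)=\sqrt{2r\log(1/r)}$, the measure $\hau^g(\{\ell_w=\lambda\})$ is infinite exactly when $\int_{0^+}g_1(r)r^{\mu^2-2}\,\dd r=\infty$ for all $\mu\in(0,\lambda)$. This yields the dimension $1-\lambda^2$ found in~\cite{OT}. For the sum of a Brownian motion and an independent gamma process, with $w(r)=\sqrt r\,(\log 1/r)^{1/4}$ and $g=\Id^{1/2}$, condition~\eqref{condF} holds and~\eqref{condjump} fails. So the latter is not necessary.

We do not treat the slow times, where $\ell_w<\lambda_w$. The null events in Theorems~\ref{thmexact} and~\ref{thmF} are allowed to depend on $w$.
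\end{rems}

\section{Singularity sets}

After some preliminary lemmas, we prove the two halves of Theorem~\ref{thmexact}. The propositions obtained for the divergence half then lead to Theorems~\ref{thmhold} and~\ref{thmlip}.

\subsection{Preliminary results}

We extend $X$ to a c\`adl\`ag process on $\R$ with stationary independent increments. Only the germs of $g$ and $w$ at zero matter. Leaving aside the trivial case $g_1=0$, we thus assume that $g=g_1$, that $g$ is continuous and nondecreasing on $[0,\infty)$, and that $\theta(r)=g(r)/r$ is nonincreasing on $(0,\infty)$. We also take $w$ constant on $[1,\infty)$, so that $\sup_{r>0}w((1+\delta)r)/w(r)\to1$ as $\delta\to0$. The letters $c$ and $C$ denote positive constants which may vary, $|I|$ is the length of an interval $I$, and $\osc(X,I)=\sup_{a,b\in I}\|X_b-X_a\|$. Put
\[
\Lambda_R(t)=\Lambda^w_R(t)=\sup_{0<|u|<R}\frac{\|X_{t+u}-X_t\|}{w(|u|)},
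\]
which decreases to $\ell_w(t)$ as $R\downarrow0$. The function $\Lambda_R$ is lower semicontinuous. Indeed, if $t_n\to t$ and $\Lambda_R(t_n)\leq\lambda<\infty$, then $\|X_t-X_{t_n}\|\leq\lambda w(|t-t_n|)\to0$, and we may pass to the limit in $\|X_{t+u}-X_{t_n}\|\leq\lambda w(|t+u-t_n|)$.

Until the end of the proof of Theorem~\ref{thmexact}, we fix $w\in\reg$ with $\lambda_w<\infty$.

\begin{lem}\label{lemconc}
Let $\eps>0$. As $r\to0$,
\begin{itemize}
\item[(i)] $r\tail(\eps w(r))\to0$, $\ r\tr q_{w(r)}=o(w(r)^2)$ and $\limsup\|m(r)\|/w(r)\leq\lambda_w$;
\item[(ii)] $\sup_{0\leq u\leq r}\|X_u-(u/r)m(r)\|/w(r)\to0$ in probability;
\item[(iii)] $\sup_{0<u\leq r}\|m(u)-(u/r)m(r)\|=o(w(r))$.
\end{itemize}
\end{lem}

\begin{proof}
We have $p_\mu(r)\to0$ for $\mu>\lambda_w$. So the laws of $X_r/w(r)$ are tight, and their limit points are infinitely divisible and supported in the closed ball of radius $\lambda_w$. Such laws are Dirac masses~\cite[Corollary~24.4]{Sat}. The convergence criterion for infinitely divisible laws~\cite[Theorem~8.7]{Sat} gives the first two claims of (i). Doob's inequality for $X^{w(r)}$ then gives (ii), from which the last claim of (i) follows. For (iii), apply (ii) at both $u$ and $r$.
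\end{proof}

We call $\delta\in(0,1/2)$ {\em adapted} to $\eps$ if $2\delta\lambda_w<\eps$ and $w((1+2\delta)r)\leq(1+\eps)w(r)$ for all $r$. In that case, Lemma~\ref{lemconc} shows that
\begin{equation}\label{eqosc}
\prob\bigl(\osc(X,[0,2\delta r])>\eps w(r)\bigr)\to0\qquad\text{as }r\to0
\end{equation}
and that, for small $r$,
\begin{equation}\label{eqm}
\|m(\delta r)\|\leq\eps w(r),\qquad\|m(r)-m(u)\|\leq\eps w(r)\quad\text{if }u\leq r\leq(1+\delta)u.
\end{equation}
Since $X^y$ is independent of the jumps of norm larger than $y$, we also have
\begin{equation}\label{eqtrunc}
r\tail(y)\leq1/2\quad\Longrightarrow\quad\prob(\|X^y_r\|>\mu w(r))\leq2p_\mu(r).
\end{equation}
Now take $\mu>\lambda_w$ and $y=2\mu w(r)$. The probability that $\|X_r^y\|\leq\mu w(r)$ and that $[0,r]$ contains no such jump tends to one. Asking for exactly one such jump multiplies this probability by $r\tail(y)$ and forces $\|X_r\|>\mu w(r)$. Hence, for small $r$,
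\begin{equation}\label{eqjump}
\tail(2\mu w(r))\leq2p_\mu(r)/r\leq2M_\mu(r).
\end{equation}

The next lemma says that, in the absence of large jumps, raising the level gains a power of the probability.

\begin{lem}\label{lemtail}
Let $\lambda_w<\mu<\mu'$. There are $\gamma,\kappa,C>0$ such that, for small $r$,
\[
\prob\bigl(\|X_r^{\gamma w(r)}\|>\mu'w(r)\bigr)\leq C\,p_\mu(r)^{1+\kappa}.
\]
\end{lem}

\begin{proof}
Choose $\kappa\in(0,1)$ with $\mu+\kappa(2\mu+4)<(1-\kappa)\mu'$ and put $\gamma=\kappa^2/(8\mu+4)$. Let $Z=X_r^{\gamma w(r)}/w(r)$ and $z=\esp Z$. Since $\|z-m(r)/w(r)\|\leq r\tail(\gamma w(r))\to0$, we have $\|z\|<\mu$ for small $r$. Given a unit vector $\xi$, set
\[
Y=\xi\cdot(Z-z),\qquad\Phi(\zeta)=\log\esp e^{\zeta Y},\qquad\Phi^*(x)=\sup_{\zeta\geq0}(\zeta x-\Phi(\zeta))
\]
and $a=\mu-\xi\cdot z\in(0,2\mu)$. We claim that $2\prob(Y>a)\geq e^{-\Phi^*(a+2\kappa)}$.

If $\Phi'<a+\kappa$ on $[0,\infty)$, the right-hand side vanishes. Otherwise, pick $\zeta\geq0$ with $\Phi'(\zeta)=a+\kappa$. The L\'evy measure of $Y$ is carried by $[-\gamma,\gamma]$, where $x^2(e^{\zeta x}-1)\leq\gamma x(e^{\zeta x}-1)$. Therefore $\Phi''(\zeta)\leq\Phi''(0)+\gamma\Phi'(\zeta)\leq\kappa^2/2$ for small $r$, by Lemma~\ref{lemconc}. Under the tilted law $e^{\zeta Y-\Phi(\zeta)}\cdot\prob$, Chebyshev's inequality gives probability at least $1/2$ to $\{a<Y<a+2\kappa\}$, and the claim follows.

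As $\Phi^*$ is convex and vanishes at zero, Chernoff's bound and~\eqref{eqtrunc} yield
\[
\prob\bigl(Y>(1+\kappa)(a+2\kappa)\bigr)\leq(2\prob(Y>a))^{1+\kappa}\leq(4p_\mu(r))^{1+\kappa}.
\]
The event on the left contains $\{\xi\cdot Z>(1-\kappa)\mu'\}$. It remains to sum over a finite set of unit vectors $\xi$ such that $\max_\xi\xi\cdot x\geq(1-\kappa)\|x\|$ for all $x$.
\end{proof}

We shall use the integral test in a discrete form. Let $r_k(\mu)$ be the supremum of the $r>0$ with $p_\mu(r)\geq2^kr$, or zero if there is none. Then $r_k(\mu)\leq2^{-k}$. Moreover, $M_\mu\geq2^k$ on $(0,r_k(\mu))$ and $M_\mu\leq2^k$ on $(r_k(\mu),1]$, so that
\begin{equation}\label{eqseries}
\int_{0^+}M_\mu\,\dd g=\infty\quad\Longleftrightarrow\quad\sum_k2^kg(r_k(\mu))=\infty.
\end{equation}
Uniformity in $g$ will come from the following lemma, whose proof is the usual quasi-independence argument of ubiquity theory, cf.~\cite{BDV,Dur2}.

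\begin{lem}\label{lemubi}
Let $c>0$ and let $N$ be a positive integer. For all large $k$, let $A_k$ be an event of probability at least $c$, determined by the increments of $X$ on $[-N2^{-k},N2^{-k}]$. Let $A_{k,i}$ be its shift by the time $i2^{-k}$, for $i\in\Z$. Almost surely, the following holds for all points $x_{k,i}\in[i2^{-k},(i+N)2^{-k}]$ and all $a_k\geq0$ with $\sum2^ka_k=\infty$. For almost every $x$, there are infinitely many $k$ such that, for some $i$, the event $A_{k,i}$ occurs and $|x-x_{k,i}|<a_k$.
\end{lem}

\begin{proof}
The events $A_{k,i}$ and $A_{k,i'}$ are independent when $|i-i'|>2N$. By Chebyshev's inequality and the Borel--Cantelli lemma, almost surely, for each dyadic interval $Q$ and all large $k$, at least $c2^{k-1}|Q|$ of the events $A_{k,i}$ with $i2^{-k}\in Q$ occur. The rest of the proof is deterministic.

Put $b_k=\min(1,2^ka_k)$ and let $B_k$ be the union of the intervals $[x_{k,i},x_{k,i}+b_k2^{-k})$ for which $A_{k,i}$ occurs. An interval of length $l\geq0$ meets at most $2^kl+N+2$ of them. So, with constants independent of $Q$, we have for large $k\leq k'$
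\[
\leb(B_k\cap Q)\geq c'b_k|Q|,\qquad\leb(B_k\cap B_{k'}\cap Q)\leq C(b_kb_{k'}+2^{k-k'}b_{k'})|Q|.
\]
Since $\sum b_k=\infty$, the Kochen--Stone lemma gives $\leb(Q\cap\limsup B_k)\geq c''|Q|$. Lebesgue's density theorem ends the proof.
\end{proof}

We say that a Borel set $T$ is {\em $g$-dense} at $x$ if, for every $\eta>0$, there are $s\in(0,\eta)$ and an interval $I\subseteq[x-s,x+s]$ such that
\[
\theta(|I|)\,\leb(T\cap I)>s/\eta.
\]
Here is our variant of the mass transference principle~\cite{BV}. The set $K$ will carry the upper bounds on the increments of $X$, and the sets $U_n$ the lower bounds.

\begin{lem}\label{lemmtp}
Let $g\in\jauge_\infty$, let $K$ be a Borel set and let $U_1,U_2,\ldots$ be open sets. Suppose that each $K\cap U_n$ is $g$-dense at almost every point of $K$. Then $\hau^g(V\cap\overline K\cap\bigcap_nU_n)=\infty$ for every open set $V$ with $\leb(V\cap K)>0$.
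\end{lem}

\begin{proof}
We may assume $V$ bounded. Let $O_0=V$ and let $\nu_0$ be the restriction of $\leb$ to a compact subset of $V\cap K$ of positive measure. Fix $\kappa>0$ and put $\phi(r)=r+\kappa g(r)$. We build open sets $O_n$ with $\overline{O_n}\subseteq O_{n-1}\cap U_n$, and measures $\nu_n$ with the same mass as $\nu_0$, bounded density and compact support in $K\cap O_n$. They will satisfy $\nu_n(J)\leq c_n\phi(|J|)$ for all intervals $J$, with $c_n<2$. This holds for $n=0$ with $c_0=1$.

Let $D$ bound the density of $\nu_{n-1}$ and let $\eta>0$. Vitali's covering theorem provides finitely many disjoint intervals $B_i\subseteq O_{n-1}$ that carry a proportion at least $1/(1+\eta)$ of the mass of $\nu_{n-1}$, together with intervals $I_i\subseteq B_i$ and compact sets $A_i\subseteq I_i\cap K\cap U_n$ such that $\theta(|I_i|)\leb(A_i)\geq|B_i|/\eta$. Spread the mass $\nu_{n-1}(B_i)$ uniformly over $A_i$. The resulting measure gives to any interval $J$ a mass at most
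\[
D\eta\,\theta(|I_i|)\min(|I_i|,|J|)\leq D\eta\,g(|J|).
\]
Let $\nu_n$ be the sum of these measures, rescaled to have the right total mass. Among the $B_i$ that meet $J$, at most two are not contained in $J$. Hence
\[
\nu_n(J)\leq(1+\eta)\bigl(\nu_{n-1}(J)+2D\eta\,g(|J|)\bigr),
\]
and $c_n<2$ if $\eta$ is small. We take for $O_n$ a small neighborhood of $\bigcup_iA_i$.

A weak limit point $\nu$ of $(\nu_n)$ has mass $\nu_0(\R)$ and is carried by $V\cap\overline K\cap\bigcap_nU_n$. Moreover, $\nu(J)\leq2\phi(|J|)\leq3\kappa g(|J|)$ for short intervals $J$. So this set has $\hau^g$-measure at least $\nu_0(\R)/(3\kappa)$, and $\kappa$ is arbitrary.
\end{proof}

\subsection{Proof of Theorem~\ref{thmexact}: the convergence case}

Fix $\lambda_w<\mu<\mu'<\infty$ and call an interval $[a,b]$ {\em fast} if $\|X_b-X_a\|>\mu'w(b-a)$.

\begin{lem}\label{lemchain}
There are $c_0,s_0>0$ such that, if $r\leq s\leq s_0$ and $sM_\mu(r)\leq c_0$, then $[0,s]$ contains a fast interval of length at least $r$ with probability at most $1/2$.
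\end{lem}

\begin{proof}
We use a two-sided Ottaviani inequality. Let $Z$ be a L\'evy process, let $0<\eta\leq\rho$ and suppose that $\prob(\|Z_u\|\leq y)\geq1/2$ for $u\leq\eta$. Then
\begin{equation}\label{eqott}
\prob\Bigl(\sup\|Z_b-Z_a\|>x+2y\Bigr)\leq4\,\prob(\|Z_\rho\|>x),
\end{equation}
the supremum being over $a\leq b$ with $a\in[0,\eta]$ and $b\in[\rho-\eta,\rho]$. To see this, restrict to finitely many times. Decomposing according to the first suitable $b$ lets us replace $b$ by $\rho$, at the cost of $y$ and of a factor $2$. Decomposing then according to the last suitable $a$ lets us replace $a$ by $0$ at the same cost.

Choose $\eps$ such that $\mu''=(\mu'-2\eps(1+\eps))/(1+\eps)^2>\mu$, and $\delta$ adapted to $\eps$. Let $\gamma,\kappa$ be given by Lemma~\ref{lemtail} for the pair $\mu<\mu''$. Put $l_0=r$ and
\[
l_j^*=\max\{l \:|\: w(l)\leq(1+\eps)w(l_j)\},\qquad l_{j+1}=l_j+\delta l_j^*,\qquad\rho_j=l_j+2\delta l_j^*,
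\]
up to the last index $j_1$ such that $l_{j_1}\leq s$. All these numbers tend to zero uniformly as $s\to0$. We have $l_{j+1}\geq(1+\delta)l_j$, $\rho_j\leq2l_j^*$ and $w(\rho_j)\leq(1+\eps)^2w(l_j)$. Also, $w(l_j)$ is multiplied by at least $1+\eps$ every $\lceil1/\delta\rceil$ steps. So there is $j_0$, independent of $r$ and $s$, such that $\gamma w(\rho_j)\geq2\mu w(r)$ for $j\geq j_0$.

Write $M=M_\mu(r)$. By~\eqref{eqjump}, outside an event of probability at most $2sM$, no jump in $[0,s]$ has norm above $2\mu w(r)$. Then $X$ coincides on $[0,s]$ with each of the processes $Z^j$ defined by $Z^j=X^{\gamma w(\rho_j)}$ if $j_0\leq j<j_1$, and $Z^j=X$ otherwise.

A subinterval of $[0,s]$ with length in $[l_j,l_{j+1}]$ lies in one of the windows $i\delta l_j^*+[0,\rho_j]$ with $0\leq i\leq s/(\delta l_j^*)$, and its endpoints are within $2\delta l_j^*$ of those of the window. Apply~\eqref{eqott} with $\eta=2\delta l_j^*$, $y=\eps w(l_j^*)$ and $x=\mu''w(\rho_j)$, so that $x+2y\leq\mu'w(l_j)$. This is legitimate for small $s$, by~\eqref{eqosc} and Lemma~\ref{lemconc}(i). The probability that such a subinterval is fast for $Z^j$ is thus at most
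\[
4\Bigl(1+\frac{s}{\delta l_j^*}\Bigr)\prob\bigl(\|Z^j_{\rho_j}\|>\mu''w(\rho_j)\bigr).
\]
For $j=j_1$, we have $s\leq2l_j^*$, and this bound tends to zero with $s$. For $j<j_1$, the prefactor is at most $Cs/\rho_j$, and $p_\mu(\rho_j)\leq M\rho_j$. The bound is then at most $CsM$ if $j<j_0$, and at most $CsM(M\rho_j)^\kappa$ if $j\geq j_0$, by Lemma~\ref{lemtail}. Since $\rho_j\leq2s(1+\delta)^{j+1-j_1}$ for $j<j_1$, the total probability is at most $CsM+C(sM)^{1+\kappa}+o(1)$.
\end{proof}

\begin{prp}\label{prpnull}
Almost surely, $\hau^g(\{t>0 \:|\: \ell_w(t)>\mu'\})=0$ for every $g$ such that $\int_{0^+}M_\mu\,\dd g<\infty$.
\end{prp}

\begin{proof}
Fix an integer $n\geq1$. Let $\mathcal N(r)$ be the largest number of disjoint fast intervals of length at least $r$ in $[0,n]$. Let $k$ be large, $r>r_k(\mu)$ and $s=c_02^{-k}$. Put $\tau_0=0$ and let $\tau_{j+1}$ be the infimum of the $b$ such that $[\tau_j,b]$ contains a fast interval of length at least $r$. By the strong Markov property and Lemma~\ref{lemchain}, we have $\tau_{j+1}\geq\tau_j+s$ with conditional probability at least $1/2$. (This is trivial if $r>s$.)

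Let $j=\lceil4n/s\rceil$. If $\mathcal N(r)\geq j$, then $\tau_j\leq n$, and this has probability at most $e^{-j/8}$ by Hoeffding's inequality. Let $r\downarrow r_k(\mu)$ and apply the Borel--Cantelli lemma. Almost surely, for all large $k$, we get $\mathcal N(r)\leq C2^k$ for every $r>r_k(\mu)$. On this event, \eqref{eqseries} shows that $\int_{0^+}\mathcal N\,\dd g<\infty$ for every $g$ as in the statement.

Any $t\in(0,n)$ with $\ell_w(t)>\mu'$ is an endpoint of arbitrarily short fast intervals. Given $\eta>0$, the $5r$-covering lemma yields disjoint fast intervals $I_i\subseteq[0,n]$, of length at most $\eta$, whose fivefold dilates cover all these times. Finally,
\[
\sum_ig(5|I_i|)\leq5\int_0^\eta\#\{i \:|\: |I_i|\geq r\}\,\dd g(r)\leq5\int_0^\eta\mathcal N\,\dd g,
\]
which tends to zero with $\eta$.
\end{proof}

Applying this to all rational pairs $\mu<\mu'$ gives the case $\lambda>\lambda_{w,g}$ of Theorem~\ref{thmexact}.

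\subsection{Proof of Theorem~\ref{thmexact}: the divergence case}

Again fix $\lambda_w<\mu<\mu'<\infty$, and put
\[
T_R=\{t\in\R \:|\: \mu<\Lambda_R(t)\leq\mu'\}.
\]
Close to a fast interval, $\Lambda_R$ may exceed $\mu'$ by far, whereas at a typical time it is below $\mu$. The main step is to find a sizeable piece of $T_R$ in between.

\begin{lem}\label{lemkey}
There are an integer $N$ and $s_0>0$ with the following property. Let $s\leq s_0$ and $\rho>0$ satisfy $p_{\mu'}(\rho)\geq\rho/s$. Then there is an event of probability at least $1/4$, determined by the increments of $X$ on $[-Ns,Ns]$, on which some interval $I\subseteq[0,Ns]$ with $|I|\geq\rho/N$ satisfies
\[
\leb(T_R\cap I)\geq|I|/2
\]
whenever $R\geq Ns$ and $\Lambda_{2R}(x)\leq\mu$ for some $x$ within distance $s$ of $I$.
\end{lem}

\begin{proof}
Let $\bar\mu=(\mu+\mu')/2$. Choose $\eps$ such that
\[
\lambda_w+3\eps<\mu<\frac{\bar\mu}{1+\eps}-2\eps\qquad\text{and}\qquad(1+\eps)(\bar\mu+\eps)+2\eps<\mu',
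\]
and $\delta$ adapted to $\eps$. Put $s_1=s/\delta$, $s_2=4s_1/\delta$ and $N=\lceil8/\delta^2\rceil$, so that $2s_2\leq Ns$. Below, $o(1)$ refers to $s\to0$ and is uniform in $\rho$.

Let $\tau$ be the first positive multiple of $\rho$ such that $[\tau-\rho,\tau]$ is fast. Since $\rho\leq s$, there are at least $s/(2\rho)$ independent trials up to time $s$, and $\prob(\tau\leq s)\geq1-e^{-1/2}>1/3$. For $0<v\leq2s_1$, set
\[
G(v)=\sup_{0\leq u\leq s_2}\frac{\|X_\tau-X_{\tau-u}+m(v)\|}{w(u+v)}.
\]
This depends only on the past of $\tau$, and predicts how that past will be seen from the time $\tau+v$. By~\eqref{eqm},
\begin{equation}\label{eqG}
\frac{G(v)}{1+\eps}-\eps\leq G(v')\leq G(v)+\eps\qquad\text{if }v\leq v'\leq(1+\delta)v.
\end{equation}
Taking $u=\rho$ and using~\eqref{eqm} again, we get $G(\delta\rho)\geq(\mu'-\eps)/(1+\eps)>\bar\mu$. On the other hand, with probability $1-o(1)$,
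\[
\Lambda_{2s_2}(s_1)\leq\lambda_w+\eps,\qquad\|X_{s_1}-m(s_1)\|\leq\eps w(s_1),\qquad\osc(X,[0,s])\leq\eps w(s_1).
\]
If in addition $\tau\leq s$, then for $0\leq u\leq s_2$,
\[
\|X_\tau-X_{\tau-u}+m(s_1)\|\leq\|X_{s_1}-X_{\tau-u}\|+2\eps w(s_1)\leq(\lambda_w+3\eps)w(u+s_1).
\]
So the event $B=\{\tau\leq s,\ G(s_1)\leq\bar\mu\}$ has probability at least $1/3$ for small $s$.

On $B$, let $v_*$ be the largest number of the form $\delta\rho(1+\delta)^n\leq s_1$, with $n\geq0$, at which $G>\bar\mu$. Then $G\leq\bar\mu$ at $\min(s_1,(1+\delta)v_*)$, so $G(v_*)\leq(1+\eps)(\bar\mu+\eps)$ by~\eqref{eqG}. A second use of~\eqref{eqG} gives
\begin{equation}\label{eqwindow}
\mu+\eps<G(v)<\mu'-\eps\qquad\text{for all }v\in[v_*,(1+\delta)v_*].
\end{equation}
Let $I=\tau+[v_*,(1+\delta)v_*]$. Then $I\subseteq[0,2s_1]$ and $|I|\geq\delta^2\rho$.

The process $Y=(X_{\tau+u}-X_\tau)_{u\geq0}$ is a copy of $X$ independent of the past of $\tau$, hence of $B$ and $v_*$. Call $v$ {\em good} if
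\[
\|Y_v-m(v)\|\leq\eps w(v)\qquad\text{and}\qquad\|Y_{v+u}-Y_v\|\leq\mu w(|u|)\quad\text{for }-v\leq u\leq s_2.
\]
Each fixed $v\leq2s_1$ is good with probability $1-o(1)$, uniformly, by Lemma~\ref{lemconc} and because $\mu>\lambda_w$. By Fubini's theorem and Markov's inequality, given $B$, the good $v$ fill at least half of $[v_*,(1+\delta)v_*]$ with probability $1-o(1)$. Let $A$ be the event that $B$ occurs, that this happens, and that $\osc(X,[-s_1,3s_1])\leq\eps w(s_2)$. It is determined by the increments on $[-2s_2,2s_2]$, and $\prob(A)\geq1/4$ for small $s$, by~\eqref{eqosc}.

Suppose that $A$ occurs, and let $t=\tau+v\in I$ with $v$ good. The supremum of $\|X_{t'}-X_t\|/w(|t'-t|)$ over $t'\in[\tau-s_2,\tau]$ is within $\eps$ of $G(v)$. Over $t'\in[\tau,t+s_2]\setminus\{t\}$, it is at most $\mu$. So~\eqref{eqwindow} gives $\Lambda_{s_2}(t)\leq\mu'$ and $\Lambda_{2s_2}(t)>\mu$. Finally, let $R$ and $x$ be as in the statement. Both $x$ and $t$ lie in $[-s_1,3s_1]$, which has length $\delta s_2$. Hence, for $s_2\leq|u|<R$,
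\[
\|X_{t+u}-X_t\|\leq\|X_{t+u}-X_x\|+\|X_x-X_t\|\leq\mu w((1+\delta)|u|)+\eps w(s_2)\leq\mu'w(|u|).
\]
Thus $t\in T_R$.
\end{proof}

Given a sample path, we say that the triple $(w,\mu,\mu')$ is {\em $g$-ubiquitous} if, for almost every $x$, we have $\ell_w(x)<\mu$ and the set $T_R$ is $g$-dense at $x$ for all small enough $R$.

\begin{prp}\label{prpdense}
Almost surely, $(w,\mu,\mu')$ is $g$-ubiquitous for every $g\in\jauge_\infty$ such that $\int_{0^+}M_{\mu'}\,\dd g=\infty$.
\end{prp}

\begin{proof}
We may assume that all $r_k(\mu')$ are positive, as otherwise there is no such $g$. Pick $\rho_k\geq r_k(\mu')/2$ with $p_{\mu'}(\rho_k)\geq2^k\rho_k$. Lemma~\ref{lemkey} with $s=2^{-k}$ and $\rho=\rho_k$ provides events $A_k$, which do not depend on $g$. On the shifted event $A_{k,i}$, let $I_{k,i}$ be the corresponding interval and $x_{k,i}$ its left endpoint. We work on the event of Lemma~\ref{lemubi}, and we assume that $\ell_w=\lambda_w$ almost everywhere.

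Given $g$, \eqref{eqseries} yields $\sum2^kg(\rho_k)=\infty$. So there are $\eta_k\to0$ such that $a_k=\min(2^{-k},\eta_kg(\rho_k))$ satisfies $\sum2^ka_k=\infty$. For almost every $x$, we have $\Lambda_{2R}(x)\leq\mu$ for all small $R$, and $x$ is within $a_k$ of some $I=I_{k,i}$ for infinitely many $k$. When such a $k$ is large, $\theta(|I|)\leb(T_R\cap I)\geq g(|I|)/2$. Moreover, $I\subseteq[x-s,x+s]$ with
\[
s=a_k+|I|\leq\bigl(N\eta_k+1/\theta(N2^{-k})\bigr)\,g(|I|)=o(g(|I|)).
\]
Hence $T_R$ is $g$-dense at $x$.
\end{proof}

The last proposition is deterministic.

\begin{prp}\label{prpinter}
Let $g\in\jauge_\infty$, let $(w_n,\mu_n,\mu_n')_{n\geq1}$ be $g$-ubiquitous triples and put $U_n=\{\Lambda^{w_n}_{1/n}>\mu_n\}$. Then $\bigcap_nU_n$ has infinite $\hau^g$-measure in every nonempty open set $V$. The same is true of $\{\ell_f\leq1\}\cap\bigcap_nU_n$ if $f\in\reg$ satisfies $\limsup_{r\to0}\mu_n'w_n(r)/f(r)<1$ for each $n$.
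\end{prp}

\begin{proof}
Each $U_n$ is open, and for $R\leq1/n$ it contains the set $T_R$ associated with the $n$th triple. The first assertion is thus Lemma~\ref{lemmtp} with $K=\R$.

For the second one, note that $\ell_f<1$ almost everywhere. So $K=\bigcup_{R>R_0}\{\Lambda^f_R<1\}$ satisfies $\leb(K\cap V)>0$ for some $R_0>0$. By lower semicontinuity, $\overline K\subseteq\{\Lambda^f_{R_0}\leq1\}\subseteq\{\ell_f\leq1\}$. Fix $n$. For almost every $x\in K$, we may take $R<\min(R_0,1/n)$ so small that $T_R$ is $g$-dense at $x$ and that $\Lambda^f_R<1$ on $T_R$. Choose $R_0<R_1<R_2$ with $\Lambda^f_{R_2}(x)<1$. Since $X$ is continuous at $x$ and $f$ is continuous, the triangle inequality through $X_x$ gives
\[
\limsup_{t\to x}\ \sup_{R\leq|u|<R_1}\frac{\|X_{t+u}-X_t\|}{f(|u|)}\leq\Lambda^f_{R_2}(x)<1.
\]
So the points of $T_R$ close to $x$ belong to $K\cap U_n$, and this set is $g$-dense at $x$. We conclude by Lemma~\ref{lemmtp}.
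\end{proof}

We can now finish the proof of Theorem~\ref{thmexact}. Almost surely, the conclusion of Proposition~\ref{prpdense} holds for all rational pairs $\mu<\mu'$ above $\lambda_w$. If $\lambda_w<\lambda\leq\lambda_{w,g}$, choose rationals $\lambda_w<\mu_n<\mu_n'<\lambda$ with $\mu_n\to\lambda$. The triples $(w,\mu_n,\mu_n')$ are $g$-ubiquitous, and $\ell_w\geq\lambda$ on $\bigcap_nU_n$. Proposition~\ref{prpinter}, with $f=\lambda w$ when $\lambda<\infty$, gives $\hau^g(\{\ell_w=\lambda\}\cap V)=\infty$.

\subsection{Proof of Theorem~\ref{thmhold}}

If $\beta'<1$, we subtract a linear function from $X$ so that it becomes the sum of its jumps. This does not affect $h_X$. Let $S_1$ be the set of $s\in S$ such that the jump $\Delta X_s$ has norm at most one, and put
\[
L_\alpha=\bigl\{t \:\big|\: |t-s|<\|\Delta X_s\|^{1/\alpha}\text{ for infinitely many }s\in S_1\bigr\}.
\]
These sets increase with $\alpha$. The next lemma is essentially due to Jaffard~\cite{Jaf} and Balan\c{c}a~\cite{Bal}. We prove it because we need a version without polynomials.

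\begin{lem}\label{lemloc}
Almost surely, for all $0<\alpha<\alpha'<1/\beta'$ and all $t\notin S$,
\[
t\in L_\alpha\ \Longrightarrow\ h_X(t)\leq\alpha\qquad\text{and}\qquad t\notin L_{\alpha'}\ \Longrightarrow\ \ell_{\Id^\alpha}(t)=0.
\]
\end{lem}

\begin{proof}
At a jump time $s$, one of $X_s$ and $X_{s^-}$ is at distance at least $\|\Delta X_s\|/2$ from the value of any given polynomial. This gives the first implication.

For the second one, we may fix rational $\alpha$ and $\alpha'$. Let $p=2$ if $\beta'=2$. Otherwise choose $p\in(\beta',2)$ with $p\leq1/\alpha'$, and with $p<1$ if $\beta'<1$. Then $\tr q_y\leq Cy^{2-p}$ and $\|\esp X_1^y\|\leq Cy^{1-p}$ for $y\leq1$. Take $y=2^{-j\alpha'}$. On $[0,2^{-j}]$, the process $X^y/y$ has jumps of norm at most one, and its mean and variance are bounded uniformly in $j$. Doob's inequality for the exponentials of its centered coordinates gives
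\[
\prob\bigl(\osc(X^y,[0,2^{-j}])>j^2y\bigr)\leq Ce^{-cj^2}.
\]
By the Borel--Cantelli lemma, almost surely, for each $n$ and all large $j$, the oscillation of $X^y$ is at most $j^2y$ on every subinterval of $[-n,n]$ of length $2^{-j-1}$. If $t\notin S\cup L_{\alpha'}$ and $j$ is large, no jump within distance $2^{-j}$ of $t$ has norm above $y$. Hence $\|X_{t+u}-X_t\|\leq j^22^{-j\alpha'}$ for $|u|\leq2^{-j-1}$.
\end{proof}

Consequently, almost surely, for all $h\in[0,1/\beta')$,
\begin{equation}\label{eqEh}
\tilde E_h=\bigl((0,\infty)\setminus S\bigr)\cap\bigcap_{h<\alpha<1/\beta'}L_\alpha.
\end{equation}
For $\alpha'<1/\beta'$, the expected number of $s\in S_1$ with $|s|<\|\Delta X_s\|^{1/\alpha'}$ is finite, so $0\notin L_{\alpha'}$ almost surely. Thus $\lambda_{\Id^\alpha}=0$ for all $\alpha\in(0,1/\beta')$.

By the law of large numbers for the Poisson process, almost surely, for each $n$, the number of jumps in $[-n,n]$ with norm above $y$ is $O(1+\tail(y))$ as $y\to0$. We work on this event and on that of Lemma~\ref{lemloc}. We also assume the conclusion of Proposition~\ref{prpdense} for the triples $(\Id^\alpha,1,2)$ with $\alpha\in(0,1/\beta')$ rational. None of these events involves $g$, $h$ or $V$.

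Suppose that $h<h_g$ and pick $\alpha$ with $h<\alpha<\min(h_g,1/\beta')$. Then
\[
\sum_{s\in S_1\cap[-n,n]}g(\|\Delta X_s\|^{1/\alpha})\leq C\int_0^1(1+\tail(r^\alpha))\,\dd g(r)<\infty.
\]
The natural coverings of $L_\alpha$ show that $\hau^g(L_\alpha)=0$. By~\eqref{eqEh} and the countability of $S$, both $E_h$ and $\tilde E_h$ are $\hau^g$-null.

Suppose now that $h_g\leq h<1/\beta'$. Then $g\in\jauge_\infty$, for otherwise $h_g\geq1/\beta$. Choose rationals $\alpha_n\in(h,1/\beta')$ decreasing to $h$. Since $\alpha_n>h_g$, we have $\int_{0^+}\tail(4r^{\alpha_n})\,\dd g(r)=\infty$. By~\eqref{eqjump}, the triples $(\Id^{\alpha_n},1,2)$ are $g$-ubiquitous. Apply Proposition~\ref{prpinter}, with $f=\Id^h$ if $h>0$. We obtain a subset of $V\setminus S$ of infinite $\hau^g$-measure on which $h_X\geq h$, and on which $\ell_{\Id^\alpha}\geq1$ for every $\alpha>h$. By Lemma~\ref{lemloc} and~\eqref{eqEh}, it is contained in $\tilde E_h$, and therefore also in $E_h$.

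\subsection{Proof of Theorem~\ref{thmlip}}

Suppose that $h<\alpha<h_g$. Let $\overline g=\sum_n\min(g,\eps_n)$, where $\eps_n>0$ tends to zero so fast that $\overline g\in\jauge_1$ and $\int_{0^+}\overline g(y^{1/\alpha})\sigma(\dd y)<\infty$. Theorem~\ref{thmhold} gives $\hau^{\overline g}(\tilde E_h)=0$, so $\tilde E_h\notin\grint^g(V)$ by (G2).

For the converse, we may assume that $\sigma$ has infinite mass. Put $y_k=\sup\{y \:|\: \sigma((y,1])\geq2^k\}$, and apply Lemma~\ref{lemubi} to the events that $[0,2^{-k}]$ contains a jump with norm in $[y_k,1]$. If $\alpha>h_g$, then $\sum2^kg(y_k^{1/\alpha})=\infty$. So almost every $x$ satisfies $|x-s|<g(\|\Delta X_s\|^{1/\alpha})$ for infinitely many $s\in S_1$, and $L_\alpha\in\grint^g(V)$ by (G3). We conclude with~\eqref{eqEh} and (G1).

\section{Moduli of continuity}

\subsection{Proof of Theorem~\ref{thmtest}}

As $w\in\modc$, we have $w^{-1}(y/(2\mu))\geq c\,w^{-1}(y)$ for small $y$, with $c$ depending on $\mu$. By~\eqref{eqjump} and Fubini's theorem, \eqref{condjump} thus implies $\lambda_{w,g}=\infty$. From now on, we assume that~\eqref{condjump} fails.

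Choose $n\geq2$ such that $w(2r)^n\geq4w(r)^n$ for $r$ below some small $r_0$, and put
\[
\omega(r)=r\int\min(1,y/w(r))^n\,\sigma(\dd y).
\]
The function $\omega(r)/r$ is nonincreasing. For small $y$ and $\rho=w^{-1}(y)$,
\[
\int_0^{r_0}\min(1,y/w(r))^n\,\dd g(r)\leq g(\rho)+\sum_{j\geq0}4^{-j}g(2^{j+1}\rho)\leq5g(\rho).
\]
It follows that
\begin{equation}\label{eqomega}
\int_{0^+}\frac{\omega(r)}r\,\dd g(r)<\infty.
\end{equation}
Up to the error $\omega$, the tails of $X_r$ are Gaussian. The first bound below is an inequality of Fuk--Nagaev type, in the spirit of~\cite{EL}.

\begin{lem}\label{lemgauss}
Let $\lambda_w<\mu<\mu'$. For small $r$,
\[
p_{\mu'}(r)\leq C\bigl(e^{-\Gamma_\mu(r)}+\omega(r)\bigr)\qquad\text{and}\qquad e^{-\Gamma_{\mu'}(r)}\leq p_\mu(r)+\omega(r).
\]
\end{lem}

\begin{proof}
We write $w$, $m$ and $\omega$ for the values at $r$, and we may assume $\omega<1$. For a unit vector $\xi$, put $a=\mu-\xi\cdot m/w$ and $v=rq_w(\xi)/w^2$. By Lemma~\ref{lemconc}, uniformly in $\xi$, we have $v\to0$, and $(\mu-\lambda_w)/2\leq a\leq2\mu$ for small $r$.

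Let $\gamma=\min(1,(\mu-\lambda_w)/8)$. A jump of norm above $\gamma w$ occurs in $[0,r]$ with probability at most $\gamma^{-n}\omega$. Define $Y$ and $\Phi$ as in the proof of Lemma~\ref{lemtail}. Using finitely many directions as we did there, the first bound reduces to proving that $\prob(Y>e^\eps a)\leq C(e^{-a^2/(2v)}+\omega)$ for each fixed $\eps>0$. We may assume $v>0$. Splitting the L\'evy measure of $Y$ at $|x|=\eps/\zeta$, we get for $\zeta>0$
\[
\Phi(\zeta)\leq e^\eps v\zeta^2/2+\omega(\zeta/\eps)^ne^{\gamma\zeta}\leq e^\eps v\zeta^2/2+C\omega e^{2\gamma\zeta}.
\]
With $\zeta=\min(a/v,(2\gamma)^{-1}\log(1/\omega))$, Chernoff's bound gives
\[
\prob(Y>e^\eps a)\leq Ce^{-a\zeta/2}\leq C\bigl(e^{-a^2/(2v)}+\omega^{a/(4\gamma)}\bigr),
\]
and $a\geq4\gamma$.

For the second bound, we must show that $e^{-(a+\mu'-\mu)^2/(2v)}\leq p_\mu(r)+\omega$ for small $r$, uniformly over the $\xi$ with $v>0$. This is clear when $\omega\geq v^{3n}$. Consider therefore any sequence of pairs $(r,\xi)$ along which $r\to0$, $\omega<v^{3n}$ and $a$ converges. With $y=v^2w$, we have $r\tail(y)\leq v^{-2n}\omega\leq v^2$. So $\xi\cdot X_r^y/w$ has mean $\xi\cdot m/w+O(v^2)$, variance $v+O(v^2)$, and L\'evy measure carried by $[-v^2,v^2]$. After centering, its log-Laplace transform $\Psi$ satisfies $v\Psi(\zeta/v)\to\zeta^2/2$ for every real $\zeta$. The G\"artner--Ellis theorem~\cite[Theorem~2.3.6]{DZ} and~\eqref{eqtrunc} give $p_\mu(r)\geq e^{-(a^2+o(1))/(2v)}$, which suffices.
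\end{proof}

Suppose that the integral in~\eqref{condgauss} converges for some $\mu\in(\lambda_w,\lambda)$, and take $\mu<\mu'<\mu''<\lambda$. By~\eqref{eqm} and the monotonicity of $r\,q_{w(r)}(\xi)$, there is $\delta>0$ such that $\Gamma_\mu(u)\leq\Gamma_{\mu'}(\rho)$ for small $\rho$ and $\rho\leq u\leq(1+\delta)\rho$. Lemma~\ref{lemgauss} then gives
\[
M_{\mu''}(r)\leq C\Bigl(1+\frac{\omega(r)}r+\int_r^{r_0}e^{-\Gamma_\mu(u)}\frac{\dd u}{u^2}\Bigr).
\]
This is integrable against $\dd g$, by~\eqref{eqomega} and Fubini's theorem. Hence $\lambda_{w,g}<\lambda$.

Conversely, suppose that $\lambda_{w,g}<\lambda$ and take $\max(\lambda_w,\lambda_{w,g})<\mu<\mu'<\mu''<\lambda$. The function $H(r)=M_\mu(r)+\omega(r)/r$ is nonincreasing and integrable against $\dd g$ near zero. In particular, $gH$ is bounded there. Since $\|m(r)\|\leq\mu w(r)$ for small $r$, we have $\Gamma_{\mu''}\geq(1+\kappa)\Gamma_{\mu'}$ near zero, for some $\kappa\in(0,1)$. By Lemma~\ref{lemgauss},
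\[
\frac{g(r)}{r^2}e^{-\Gamma_{\mu''}(r)}\leq\frac{g(r)}{r^2}(rH(r))^{1+\kappa}\leq CH(r)\theta(r)^{1-\kappa}.
\]
Now $\int_0^r\theta(u)^{1-\kappa}\dd u\leq g(r)^{1-\kappa}r^\kappa/\kappa\leq Cg(r)$. As $H$ is nonincreasing, it follows that $\int_{0^+}H\theta^{1-\kappa}\,\dd r\leq C\int_{0^+}H\,\dd g<\infty$. So~\eqref{condgauss} fails.

\subsection{Proof of Theorem~\ref{thmF}}

By Blumenthal's law, the probability that $w$ is a modulus of continuity of the two-sided process at time zero is $0$ or $1$. By stationarity and Fubini's theorem, $F_w$ almost surely has full Lebesgue measure in the first case and is Lebesgue null in the second. We assume that we are in the second case.

Let $k\geq1$ be the least integer such that $r^k=O(w(r))$. A polynomial is $O(w(|u|))$ if and only if it is divisible by $u^k$. So there is a unique $P$ of degree less than $k$ with $X_u-P(u)=O(w(|u|))$, and it is deterministic by Blumenthal's law. Since $X_{2u}-X_u$ has the law of $X_u$, we get $P(2u)-2P(u)=O(w(u))$. This polynomial must vanish, so $P$ is linear. Subtracting $P$ from $X$ changes neither $F_w$ nor the conditions~\eqref{condjump} and~\eqref{condF}. We may therefore assume that $\lambda_w<\infty$.

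For large $\mu$ and small $r$, $\Gamma_\mu(r)$ is within constant factors of $\mu^2w(r)^2/(r\tr q_{w(r)})$. By Theorem~\ref{thmtest}, we have $\lambda_{w,g}=\infty$ if and only if~\eqref{condjump} or~\eqref{condF} holds. If $\lambda_{w,g}<\infty$, then $F_w\subseteq\{\ell_w=\infty\}$ is $\hau^g$-null by Theorem~\ref{thmexact}.

Suppose that $\lambda_{w,g}=\infty$. By the minimality of $k$, there are $u_n\downarrow0$ with $u_n^{k-1}\geq n^2w(u_n)$ and $w(u_{n+1})\leq w(u_n)/2$. The function $f=\sum_{n\geq1}\min(w,w(u_n))$ belongs to $\reg$, and it satisfies $f/w\to\infty$ and $f(u_n)\leq(n+1)w(u_n)$. Hence a polynomial that is $O(f(|u|))$ is divisible by $u^k$, and so is $O(w(|u|))$. Apply Propositions~\ref{prpdense} and~\ref{prpinter} to the triples $(w,\mu_n,\mu_n+1)$, where the $\mu_n>\lambda_w$ are integers tending to infinity. The set of $t\in V$ with $\ell_f(t)\leq1$ and $\ell_w(t)=\infty$ then has infinite $\hau^g$-measure.

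Such a $t$ is not a jump time. If we had $X_{t+u}-X_t-Q(u)=O(w(|u|))$ for some polynomial $Q$, then $Q$ would be $O(f(|u|))$, hence $O(w(|u|))$, contradicting $\ell_w(t)=\infty$. Therefore $t\in F_w$, and the proof is complete.

\end{document}
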